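\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ko}{\mathsf{k}}
\newcommand{\ks}{\mathsf{k}^{\ast}}
\newcommand{\ro}{\mathsf{r}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\pc}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gt}{\widetilde G}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sets of lengths and class groups of given exponent]{Sets of lengths determine all but finitely many class groups of each exponent}
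\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with a prime divisor in every class. The Characterization Conjecture asserts that the sets of lengths of $H$ determine $G$, unless the Davenport constant of $G$ is at most $3$. We prove that the conjecture has at most finitely many exceptions of each exponent. No assumption is made on the invariant factors of $G$, or on the group with which $G$ is compared.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is how much of a class group can be recovered from lengths of factorizations. For an element $a$ of an atomic monoid $H$, the set of lengths $\Lo(a)$ consists of all $k$ such that $a$ is a product of $k$ irreducible elements. The collection of these sets is denoted by $\lc(H)$. Suppose that $H$ is a Krull monoid with class group $G$ and that every class contains a prime divisor; the classical example is the multiplicative monoid of the ring of integers of a number field. Then $\lc(H)$ depends only on $G$, and one writes $\lc(G)$ for it.

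Carlitz \cite{Ca} showed that all sets of lengths are singletons exactly when $|G|\le2$, and Narkiewicz \cite[Problem 32]{Na} asked for arithmetical descriptions of the other class groups. The form of this question that has guided the theory of sets of lengths is the \emph{Characterization Problem} \cite[Problem C]{GZsurvey}.

\begin{itemize}
\item Let $G$ be a finite abelian group with Davenport constant $\Do(G)\ge4$. Does $\lc(G)=\lc(G')$ imply $G\cong G'$?
\end{itemize}

The answer is conjectured to be positive. This is known for groups of rank at most two, by work completed by Geroldinger and Schmid \cite{GS}. For the groups $C_n^r$ it was proved very recently by Zhong \cite{Zh26}, after partial results in \cite{GZ2,Zh18}. There are also results for small groups and for some special series; see \cite{BGGP} and \cite[Section 7.3]{GHK}.

Much of this work rests on the Davenport constant and on the large elements of the set of minimal distances $\Delta^{\ast}(G)$. Geroldinger and Zhong \cite{GZmin} found the maximum of this set. Plagne and Schmid \cite{PS} determined its large elements for cyclic groups, together with the subsets that produce the largest ones, and they name the Characterization Problem among their reasons for doing so. For a general group these tools meet two obstacles. The Davenport constant is unknown, and a few numerical invariants have to be replaced by enough information to recover every invariant factor, including one that occurs just once in a group of huge rank. We overcome both obstacles when the rank is large in terms of the exponent.

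\section{Overview of results and methods}

Our main result is the following.

\begin{theorem}\label{main}
For every integer $n\ge2$ there is an integer $r_0(n)$ with the following property. If $G$ is a finite abelian group of exponent $n$ and rank at least $r_0(n)$, and $G'$ is any abelian group with $\lc(G')=\lc(G)$, then $G'\cong G$.
\end{theorem}

Thus the conjecture holds for all but finitely many groups of each exponent. We argue by contradiction along a sequence of groups and do not obtain a value for $r_0(n)$. The conjecture remains open for the groups of smaller rank.

We use long sets of lengths that have wide gaps near both ends. The proof has three stages.

First, we study atoms whose powers have few lengths (Section \ref{sec_few}). We bound their cross numbers almost sharply, and show that a nearly extremal one is built on a basis of a subgroup of bounded index. The main step combines the polynomial arguments of Delsarte \cite{De} for codes with few weights and of Ward \cite{Wa} for divisible codes. The idea of comparing groups through cross numbers of atoms with constrained distances is due to Zhong \cite{Zh18}, and our auxiliary group $\Gt$ is close to one used in \cite[Section 3]{Zh26}.

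Second, we show that $G'$ has bounded exponent, and that $G$ and $G'$ have the same number of invariant factors divisible by a prime power $q$ whenever one of these two numbers is large (Section \ref{sec_exp}).

This leaves boundedly many invariant factors, the largest ones. To detect them we place, near the maximum of a set of lengths, a copy of the set of zero-sum subsequences of a long sequence over these factors. A group with many unused generators could imitate such a pattern. We therefore design the rest of the set so that every realization uses up a subgroup of bounded index (Section \ref{sec_top}). The pattern then has to be the image of boundedly many monotone functions of low degree, and a combinatorial lemma (Section \ref{sec_col}) extracts the required subgroup. The stages are combined in Section \ref{sec_nt}.

\section{Preliminaries}

For background we refer to \cite{GHK}.

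\subsection{Generalities}
The letter $q$ denotes a prime power greater than $1$, and $c_q=(p-1)/q$, where $p$ is the prime dividing $q$. We write $q\|Q$ if $q\mid Q$ and $pq\nmid Q$, and $\{x\}$ for the fractional part of $x$.

For a finite abelian group $G$, let $\ro(G)$ be its rank, $G[m]$ its $m$-torsion subgroup, and $r_q(G)$ the number of its invariant factors divisible by $q$. We put
\[
\ro^{\ast}(G)=\sum_p r_p(G),\qquad \ks(G)=\sum_q c_qr_q(G),\qquad \ks_\tau(G)=\sum_{r_q(G)>\tau}c_qr_q(G).
\]
Thus $\ks(\bigoplus C_{q_i})=\sum(1-1/q_i)$. For a subgroup $H$ we have $r_q(G)\le r_q(G/H)+r_p(H)$.

Most of our objects depend on a suppressed index tending to infinity. We pass to subsequences freely, so that each quantity considered is either \emph{bounded} or \emph{unbounded}, the latter meaning that its absolute value tends to infinity. Assertions are made for all large indices.

\begin{lemma}\label{generic}
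Fix $n\ge2$ and $k$. Consider boundedly many nonconstant affine functions $\Z^k\to\Z$ with bounded linear parts and arbitrary constant terms. There is a bounded $z\in\N_0^k$ at which all of them are nonzero and have bounded $p$-adic valuation for every $p\mid n$.
\end{lemma}

\begin{proof}
At a uniformly random point of $[1,n^v]^k$, each function is divisible by $p^v$ with probability $O(p^{-v})$. Take for $v$ a large constant.
\end{proof}

\subsection{Zero-sum sequences}
Sequences over $G$ are unordered and written multiplicatively. An \emph{atom} is a minimal zero-sum sequence, and $\lc(G)$ is the system of sets of lengths of the monoid of zero-sum sequences. The \emph{cross number} $\ko(S)$ is the sum of $1/\ord g$ over the terms $g$ of $S$. We call the atoms $g^{\ord g}$ \emph{pure}. If $nG=0$, then $S^n$ is a product of $n\ko(S)$ pure atoms.

Every atom has cross number at most $1+\log|G|$ \cite[Theorem 5.5.5]{GHK}. In bounded exponent, atoms therefore have cross number and length $O(\ro(G))$. If $G$ is finite, $\Do(G)\ge4$ and $\lc(G)=\lc(G')$, then $G'$ is finite \cite{Ka}, and
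\begin{equation}\label{known}
\Do(G)=\Do(G'),\qquad \max\{\exp G-2,\ro(G)-1\}=\max\{\exp G'-2,\ro(G')-1\};
\end{equation}
see \cite[Proposition 7.3.1 and Corollary 4.3.16]{GHK} and \cite[Theorem 1.1]{GZmin}.

We write $\ell(B)=\max\Lo(B)$. A \emph{decomposition} of $B$ is an expression $B=X_1\cdots X_s$ with zero-sum parts $X_i$. Its \emph{value} is $\sum\ell(X_i)\in\Lo(B)$. If a zero-sum sequence $X'$ is obtained from $X$ by deleting $k$ terms and inserting others, then $\ell(X')\ge\ell(X)-k$, because at most $k$ atoms of a longest factorization are destroyed. Consequently,
\begin{equation}\label{lip}
\text{moving $k$ terms between the parts changes the value by at most $k$,}
\end{equation}
provided that the result is again a decomposition.

For a finite set $L$ we put $L^-=L-\min L$ and $L^+=\max L-L$. If $X$ is a subproduct of a shortest factorization of $B$, then $\Lo(X)^-\subset\Lo(B)^-$. The same holds for longest factorizations and $\Lo(\cdot)^+$.

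\subsection{Frames}
A \emph{frame} consists of independent elements $f$ and $e_i$, $i\in I\ne\emptyset$, where $e_i$ has prime power order $q_i$ and $f$ has order $Q=\lcm q_i$. Let $b_q$ be the number of $i$ with $q_i=q$. The \emph{width} of the frame is $\min_{q\|Q}b_q$. We put
\begin{gather*}
x=f+\sum_i e_i,\qquad V=xf^{Q-1}\prod_i e_i^{q_i-1},\\
\alpha_k=\sum_i\Bigl\{\frac{-k}{q_i}\Bigr\},\qquad \delta_k=k\alpha_1-\alpha_k=\sum_i\Bigl\lfloor k-\frac k{q_i}\Bigr\rfloor .
\end{gather*}
Further, let $\rho=\ko(V)=1+\alpha_1$ and $\delta=\delta_2=|I|$, and let $\Gamma$ be the additive monoid generated by the $\delta_k$. Since $\delta_k\ge\lfloor k/2\rfloor\delta$,
\begin{equation}\label{smallGamma}
\Gamma\cap[0,2\delta]=\{0,\delta,\delta_3,2\delta\},\qquad \delta_3=2\delta-b_2 .
\end{equation}

Besides the pure atoms, there is exactly one atom over $\supp V$ for each multiplicity $k\in[1,Q-1]$ of $x$, and its cross number is $1+\alpha_k$. Let $Q\mid N$. A factorization of $V^N$ whose atoms contain $x$ with multiplicities $k_1,k_2,\dots$ therefore has length
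\begin{equation}\label{framelength}
N+\sum_j\delta_{k_j}=N\rho-\sum_j\alpha_{k_j}.
\end{equation}
Let $\Gamma^+$ be the set of nonzero sums $\sum\alpha_{k_j}$ with $Q\mid\sum k_j$. Such a sum is at least $\alpha_k+\alpha_{-k}=|\{i: q_i\nmid k\}|$ for some $k\not\equiv0 \pmod Q$, hence at least the width. Also, each nonzero $\alpha_k$ is at least the width divided by $Q$. The set $L=\Lo(V^N)$ has minimum $N$ and maximum $N\rho$, and satisfies $L^-\subset\Gamma$ and $L^+\subset\{0\}\cup\Gamma^+$.

The \emph{frame of $G$ above $\tau$} is a basis of $G[Q]$ of the above form, where $Q=\lcm\{q:r_q(G)>\tau\}$ and $\tau\ge1$ is an integer. If $Q>1$, it has width at least $\tau$, and $\rho=\ks_\tau(G)+O(\log Q)$. To \emph{thin} a frame of unbounded width means to delete boundedly many of the $e_i$.

\subsection{Realizations of long sets}
An atom $U$ over $G$ is \emph{$\tau$-separated} if $N\ko(U)-\Lo(U^N)\subset\{0\}\cup[\tau,\infty)$ for all multiples $N$ of $\exp G$.

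\begin{lemma}\label{realize}
Let $G$ be a fixed group of exponent $m$. Let $L_1,L_2,\ldots\in\lc(G)$ satisfy $\min L_j\to\infty$, $\max L_j/\min L_j\to\rho$, and
\[
L_j^-\subset\Pi^-,\qquad L_j^+\subset\Pi^+\subset\{0\}\cup[\tau,\infty).
\]
Assume the following condition, which holds whenever $\tau\ge m$:
\begin{equation}\label{star}
\text{no atom $W$ with $\ko(W)<1$ has $k-\Lo(W^k)\subset\Pi^+$ for all $k$.}
\end{equation}
Then there are an atom $U$ with $\ko(U)\ge\rho$, an arbitrarily large $j$, and a sequence $B_0$ with $\Lo(B_0)=L_j$, such that for all multiples $N$ of $m$ we have $\Lo(B_0U^N)^{\pm}\subset\Pi^{\pm}$ and
\[
\min\Lo(B_0U^N)=\min L_j+N,\qquad \ell(B_0U^N)=\max L_j+N\ko(U).
\]
In particular, $U$ is $\tau$-separated and $\Lo(U^k)-k\subset\Pi^-$ for all $k$.
\end{lemma}

\begin{proof}
An atom violating \eqref{star} gives $0<m-m\ko(W)\in\Pi^+$, which is impossible if $\tau\ge m$.

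Realize $L_j$ by a sequence with a shortest factorization $z_j$ and a longest one $z_j'$. We may assume that no non-pure atom $W$ with $\ko(W)\ge1$ occurs $m$ times in $z'_j$, since $W^m$ can be replaced by pure atoms. Pass to a subsequence on which the multiplicity of each atom in $z_j$, and in $z_j'$, is constant or strictly increasing. By \eqref{star}, the atoms of increasing multiplicity in $z_j'$ are pure.

Fix $j$. For $i>j$, the quotients $z_i/z_j$ and $z_i'/z_j'$ factor the same sequence, and the second consists of pure atoms. So the mean cross number of the atoms of $z_i/z_j$ tends to $\rho$, and one of these atoms, $U$, has $\ko(U)\ge\rho$. Given $N$, for large $i$ the product $z_jU^N$ divides $z_i$, and the product of $z'_j$ with the pure factorization of $U^N$ divides $z_i'$. The assertions follow.
\end{proof}

\section{Atoms whose powers have few lengths}\label{sec_few}

\begin{proposition}\label{few}
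For all $n\ge 2$ and $d$ there is a constant $C$ with the following property. Let $nG=0$, let $\tau\ge C$ be an integer, and let $U$ be a $\tau$-separated atom over $G$ with $\ko(U)>1$. Suppose that
$\dc=\Lo(U^{n^2})^+\setminus\{0\}$
has at most $d$ elements. Let $v\ge1$ bound the $p$-adic valuations, for $p\mid n$, of all integers within distance $C$ of $\dc$. Then the following hold.
\begin{enumerate}
\item[(i)] $\ko(U)\le\ks(G)+Cv$.
\item[(ii)] $\ko(U)\le\ks_\tau(G)+\tau/(4n)+Cv$.
\item[(iii)] Suppose that $v$ is bounded and $\ko(U)\ge\ks(G)-O(1)$. Then there are independent elements $e_i$ of prime power orders $q_i$, generating a subgroup of bounded index in $G$, such that $U=U_0\prod_iU_i$. Here $|U_0|$ is bounded, and $U_i$ is a sequence over $E_i=\{ae_i: a\mid q_i,\ a<q_i\}$ with $\ko(U_i)=1-1/q_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to Step 5, implied constants depend only on $n$ and $d$.

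\smallskip\noindent\emph{Step 1: an auxiliary group.}
Let $G_0=\supp U$. Every product of pure atoms over $G_0$ divides some $U^{nN}$ with a cofactor of the same kind. So each of its lengths equals its cross number or is smaller by at least $\tau$. Applying this to $A^n$, we see that every atom $A$ over $G_0$ has $\ko(A)\ge1$. Call $A$ \emph{light} if $\ko(A)=1$; it then has at most $n$ terms.

Let $\Gt$ be the quotient of $\Z^{G_0}$ by the subgroup generated by the light atoms, and let $\hc$ be the kernel of $\Gt\to G$. The \emph{class} of a sequence is its image in $\Gt$. Let $\tilde u\in\hc$ be the class of $U$. Each $g\in G_0$ has the same order in $\Gt$ as in $G$.

For $c\in\Z^{G_0}$, let $[c]$ be the sequence obtained by reducing each $c_g$ modulo $\ord g$. If its class lies in $\hc$, put $\varepsilon(c)=\ko([c])-\ell([c])$. Since $[c]^n\mid U^{n^2}$, we have $n\varepsilon(c)\in\dc\cup\{0\}$. Adding a light atom to $c$ changes $\varepsilon(c)$ by $O(1)$. As $\varepsilon$ takes at most $d+1$ values, it varies by $O(1)$ on each class. As its nonzero values are at least $\tau/n$, it vanishes on the zero class. Hence:
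\begin{gather}
\text{a sequence of class $0$ is a product of light atoms;}\label{light}\\
\text{a sequence of class $\tilde u$ has cross number at least $\ko(U)-O(1)$.}\label{geod}
\end{gather}
Suppose that $S$ has class in $\hc\setminus\{0\}$ and has no nonempty subsequence of class $0$. Then $S\mid U^n$, and $S$ is a product of $h\geq1$ atoms, none of them light. So $S^n$ has at least $h+1$ lengths, and
\begin{equation}\label{weights}
n\ko(S)\in\dc+[0,nd].
\end{equation}

\smallskip\noindent\emph{Step 2: normal forms.}
We iterate a standard reduction, see \cite[Lemma 4.5]{PS}. Let $X_1\subset G_0$ be a minimal generating set of $\Gt$. Given $X_j$ and $g\in X_j$, let $a_{g,j}$ be the order of $g$ modulo $\langle X_j\setminus\{g\}\rangle$. In every relation on $X_j$, the coefficient of $g$ is divisible by $a_{g,j}$. Let $X_{j+1}\subset X_j$ be minimal such that the elements $a_{g,j}g$, $g\in X_{j+1}$, generate $\langle a_{g,j}g:g\in X_j\rangle$.

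By minimality, $a_{g,1}>1$, and $a_{g,j+1}$ is a proper multiple of $a_{g,j}$ for $g\in X_{j+1}$. Hence $X_j=\emptyset$ for $j>\log_2n$. Moreover $|X_1|\le\ro^{\ast}(\Gt)$, because $\Gt$ maps onto $\bigoplus_g\Z/a_{g,1}\Z$.

For $g$ in the \emph{layer} $X_j\setminus X_{j+1}$, put $M_g=a_{g,j}$. This divides $o_g=\ord g$, and $M_gg\in\langle X_{j+1}\rangle$. By \eqref{light} and the divisibility just noted, $M_gg$ is a combination of at most $n$ elements of $X_{j+1}$. We fix such a \emph{carry relation}, taking the empty combination if $M_g=o_g$.

By carrying layer after layer, every element of $\Gt$ can be written as $\sum_{g\in X_1}d_gg$ with \emph{digits} $0\le d_g<M_g$. The digits are unique, since the coefficients of a relation in its first nonzero layer are divisible by the $M_g$. So the carry relations generate all relations on $X_1$. We call $\prod g^{d_g}$ the \emph{normal form} of the element. It has no nonempty subsequence of class $0$.

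\smallskip\noindent\emph{Step 3: the normal form $R$ of $\tilde u$.}
Call $g\in X_1$ \emph{good} if $o_g$ is a prime power and $g$ occurs $o_g-1$ times in $R$. Let $w$ be the number of the other $g\in X_1$. We claim that
\begin{equation}\label{waste}
\Delta:=\ks(\Gt)-\ko(R)\ge0\qquad\text{and}\qquad w=O(\Delta).
\end{equation}
Let $M_{g,p}$ and $o_{g,p}$ denote $p$-parts, and let $N_q$ count the $g$ with $o_{g,p}/M_{g,p}<q\le o_{g,p}$. For each $g$, take coefficients that are multiples of $o_g/\gcd(o_g,p^j)$, one from each residue class modulo $M_g$ containing such a multiple. The resulting combinations are distinct elements of $\Gt[p^j]$. Counting them gives $\sum_{i\le j}N_{p^i}\le\sum_{i\le j}r_{p^i}(\Gt)$. By partial summation, and since $c_p-c_{p^2}\ge1/4$,
\begin{align*}
\ko(R)&\le\sum_g\frac{M_g-1}{o_g}\le\sum_{g,p}\frac{M_{g,p}-1}{o_{g,p}}=\sum_qc_qN_q\\
&\le\ks(\Gt)-\frac14\Bigl(\ro^{\ast}(\Gt)-\sum_pN_p\Bigr).
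\end{align*}
The first inequality loses at least $1/n$ for each digit less than $M_g-1$. The second loses at least $1/n$ for each $g$ whose order is not a prime power. Finally, $N_p$ counts the $g$ with $M_{g,p}=o_{g,p}>1$. Together with $|X_1|\le\ro^{\ast}(\Gt)$ this proves \eqref{waste}.

\smallskip\noindent\emph{Step 4: the rank of $\hc$.}
Let $p^s\|n$ and let $h_1,\dots,h_k$ be a basis of $\hc[p]$. Represent each $h_j$ by a vector in $(n/p^s)\Z^{X_1}$. For $x\in\{0,1\}^k$, compute the normal form of $\sum x_jh_j$ by carrying. The \emph{inputs} of this computation, one for each $g\in X_1$, are linear forms in $x$ modulo $p^s$.

At most $w$ generators produce carries, and there are boundedly many layers. Let $D_1\ge D_2\ge\dots$ list, for the digits, the numbers of inputs other than their own on which they depend, and continue the list by zeros. Then $\sum D_i=O(w)$. For any $i_0\ge2$ there is thus an $i\le i_0$ with $iD_i=O(w/\log i_0)$.

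Let $F(x)=\sum(n/o_g)d_g(x)$, where the first $i-1$ digits of the list are omitted from the sum. Then $F(0)=0$. By \eqref{weights}, all other values of $F$ lie in the set $\mathcal W=\dc+[-ni,nd]$, which has $O(i)$ elements. Therefore
\begin{equation}\label{poly}
\prod_{a\in\mathcal W}(a-F(x))=\prod_{a\in\mathcal W}a\cdot\prod_{j=1}^k(1-x_j).
\end{equation}
The left side is a sum of integer-valued functions, each depending on at most $t=|\mathcal W|(1+D_i)$ inputs.

On $p^s$-periodic functions $\psi:\Z\to\Z$, the $p^s$-th power of the difference operator is divisible by $p$. So, in the multilinear expansion of $\psi$ composed with a linear form, every coefficient of degree $j$ has valuation at least $j/p^s-1$. A function of $t$ inputs is an integer combination of products of $t$ such functions. Its coefficient of $x_1\cdots x_k$ therefore has valuation at least $k/p^s-t$. If $C\ge n(i_0+d)$, comparison of this coefficient in \eqref{poly} gives
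\[
k=O(w/\log i_0+i_0v).
\]

Put $\kappa=\ro^{\ast}(\hc)$ and $\sigma=\max\{0,\ks(G)-\ko(U)\}$. We have $\ks(\Gt)\le\ks(G)+\kappa$, so $w=O(\sigma+\kappa+1)$ by \eqref{geod} and \eqref{waste}. Choosing for $i_0$ a large constant, we obtain
\begin{equation}\label{kappa}
\kappa\le\sigma/(4n^2)+O(v).
\end{equation}
Assertion (i) is trivial if $\sigma>0$. If $\sigma=0$, it follows from \eqref{geod}, \eqref{waste} and \eqref{kappa}.

\smallskip\noindent\emph{Step 5: proof of (ii).}
We may assume $\sigma\le n\tau$, since $\ks(G)-\ks_\tau(G)\le n\tau$. Let $Q=\lcm\{q:r_q(G)>\tau\}$, so that $\ro(QG)\le\tau$.

The relations among the elements $Qg\in G$, $g\in G_0$, are generated by relations $c$ with at most $\tau+1$ nonzero entries. Indeed, for each prime $p$, at most $\tau$ of these elements generate the $p$-part of their span, so such relations generate a subgroup of index prime to $p$. For such a $c$, the sequence $[Qc][-Qc]$ is a product of at most $\tau+1$ pure atoms. If it is nonempty, all its factorizations into a factorization of $[Qc]$ and one of $[-Qc]$ have length at least $2$. By separation they consist of light atoms. Hence $Qc$ has class $0$, and $Q\tilde u=0$.

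Let $\nu(y)$ be the least cross number of a sequence of class $y$. This function is subadditive, so the identity $y=py+(p-1)(-y)$ gives
\[
\nu(y)\le\frac1p\nu(py)+\frac{p-1}p\bigl(\nu(y)+\nu(-y)\bigr).
\]
If $y$ lies in $p^j$ times the $p$-part of $\Gt$, it is a combination of at most $r_{p^{j+1}}(\Gt)$ elements of $G_0$. Then $\nu(y)+\nu(-y)\le r_{p^{j+1}}(\Gt)$. Iterating this for each primary component of $\tilde u$, we get
\[
\nu(\tilde u)\le\sum_{q\mid Q}c_qr_q(\Gt)\le\ks_\tau(G)+\kappa .
\]
Now (ii) follows from \eqref{geod} and \eqref{kappa}.

\smallskip\noindent\emph{Step 6: proof of (iii).}
Here $w$ and $|\hc|$ are bounded, and $\ko(R)\le\ko(U)+O(1)$. Let the $e_i$ be the good generators that occur in no nonempty carry relation, and let $K$ be their span. Then $\Gt=G_1\oplus K$, where $G_1$ is generated by the rest of $X_1$ and has bounded order. We shall \emph{discard} boundedly many more $e_i$, adding them to $G_1$. In this way we first arrange that $K\cap\hc=0$.

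Write $g=g_1+g_K$ for $g\in G_0$. By \eqref{light}, $g_K$ has at most $n$ nonzero coordinates. Call $g$ \emph{irregular} if it lies neither in $G_1$ nor in any $\langle e_i\rangle$.

Let $J$ be a product of $n$ irregular elements with the same $g_1$ and with pairwise disjoint supports in $K$. Its class is $\sum_{i\in I'}a_ie_i$ with $0<a_i<q_i$, where $|I'|\ge n$. The sequence $J'=J\prod_{I'}e_i^{q_i-a_i}$ is a product of $\ko(J')\le n$ light atoms. If $\ko(J')=n=|I'|$, then each term of $J$ lies in some $\langle e_i\rangle$, which is not the case. So replacing $\prod e_i^{a_i}$ by $J$ in $R$ lowers the cross number by $|I'|-\ko(J')\ge1$.

Replacements with disjoint supports can be made simultaneously. By \eqref{geod}, a maximal family of irregular elements with disjoint supports is therefore bounded. Discard its supports. This creates no new irregular element, and each remaining one loses a coordinate. After $n$ rounds none is left.

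If $ae_i\in G_0$ with $0<a<q_i$, then the atom $(ae_i)e_i^{q_i-a}$ is light, which forces $a\mid q_i$. So $U=U_0\prod U_i$, with $U_0$ over $G_1$ and $U_i$ over $E_i$. These factors are zero-sum free in $\Gt$, and $U_i$ has class $-e_i$. Thus $|U_0|$ is bounded and $\ko(U_i)=1-1/q_i$. Finally, $K$ embeds in $G$ and $\ks(K)\ge\ks(G)-O(1)$, so its index is bounded.
\end{proof}

\begin{remark}\label{use}
We apply the proposition as follows. Suppose that $G$ has bounded exponent and that a frame, in any group, has unbounded width and satisfies $\ro(G)=O(\delta)$. Let $U$ be an atom over $G$ with $\Lo(U^{n^2})-n^2\subset\Gamma$. All these lengths are $O(\delta)$. So $\dc$ is contained in a bounded list of expressions $\sum_{k\le k_0}z_k\delta_k$, with $k_0$ and the integers $z_k$ bounded. The list can be fixed before thinning and independently of $U$.

These expressions are linear in the numbers $b_q$, $q<k_0$, and $\sum_{q\ge k_0}b_q$. (If $Q$ is bounded, we take $k_0>Q$.) Let $T$ be unbounded. By Lemma \ref{generic}, we can thin the frame, lowering only those of these numbers that are not $O(T)$, so that Proposition \ref{few} applies with $v=O(\log T)$. Indeed, an expression that involves none of the lowered numbers is $O(T)$. The same holds if the expressions have an additional summand from a bounded list of integers of size $O(T)$.
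\end{remark}

\section{The exponent and the large multiplicities}\label{sec_exp}

In this section and in Section \ref{sec_top}, the group $G$ has fixed exponent $n$ and unbounded rank, and $\lc(G')=\lc(G)$. We denote the invariant factors of $G'$ by $m=m_1\ge m_2\ge\dots$, continued by ones.

\begin{lemma}\label{entropy}
Let $S$ be a zero-sum free sequence over a finite abelian group $H$. If no element of $H$ is the sum of more than $k$ distinct subsequences of $S$, then $\ko(S)\le\ks(H)+\log k$.
\end{lemma}

\begin{proof}
Let $p_g$ be the least prime dividing $\ord g$. Replacing as many copies of $g^{p_g}$ as possible by the single term $p_gg$ preserves the hypotheses and the cross number. We may thus assume that each $g$ has multiplicity $v_g<p_g$. Then
\[
\frac{v_g}{\ord g}\le x_g\log(v_g+1),\qquad\text{where } x_g=\frac{p_g-1}{\ord g\,\log p_g}.
\]
We have $x_g\le c_q/\log p<1$ for every $q\mid\ord g$. Let $H_x$ be the subgroup of elements whose order is divisible only by prime powers $q$ with $c_q/\log p>x$. Then $g\in H_x$ for $x<x_g$, and $\prod_{g\in H_x}(v_g+1)\le k|H_x|$. Hence
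\[
\ko(S)\le\int_0^1\log(k|H_x|)\,dx=\log k+\ks(H).\qedhere
\]
\end{proof}

In the next proof we use twice the following device. Given an atom $A$, consider the atoms that occur in a factorization of length $k$ of some $A^k$. Regard them as vectors, and choose a vertex $A'$ of their convex hull with largest, or with smallest, cross number. Then $\Lo(A'^k)-k\subset\bigcup_j(\Lo(A^j)-j)$, and $A'^k$ has only one factorization of length $k$. We call this \emph{passing to a vertex}.

\begin{lemma}\label{upper}
Let $\tau$ be an unbounded integer such that no $r_q(G)$ lies in $[\tau/(4n^2),2\tau]$. Suppose that $\tau\ge m$, or that $m=O(\tau)$ and $m_1+\dots+m_h<h\tau/2$ for some fixed $h$. Then $\ks(G)\le\ks(G')+\tau$.
\end{lemma}

\begin{proof}
We have $\ks(G)-\ks_\tau(G)\le\tau/(4n)$, so we may assume that the frame of $G$ above $\tau$ exists. Thin it as in Remark \ref{use} with $T=\tau$. By Lemma \ref{generic}, applied to all unbounded $b_q$, we can ensure at the same time that $2\delta_3\ne3\delta$. Under the second hypothesis we can also ensure that $\Gamma^+$ misses $[m-hm/\tau,m]$. The width remains at least $\tau$.

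\smallskip\noindent\emph{Condition \eqref{star} holds in $G'$ for $\Pi^+=\{0\}\cup\Gamma^+$.}
Only the second hypothesis needs attention. Suppose that $W$ violates \eqref{star}, and pass to a vertex of smallest cross number. By the gap in $\Pi^+$, all factorizations of $W^\tau$ have length $\tau$. So the zero-sum divisors of $W^\tau$ are the powers of $W$. As $W$ is not pure, each $g\in\supp W$ contributes less than $1/\tau$ to $\ko(W)$.

Suppose that $|\supp W|>h$, and choose $h$ elements of the support. Their combinations with coefficients in $[0,\tau/2]$ are distinct, since a coincidence could be added to $W^{\lfloor\tau/2\rfloor}$ to give another zero-sum divisor of $W^\tau$. Hence $(\tau/2)^h\le m_1\cdots m_h$, contrary to the hypothesis. Thus $\ko(W)\le h/\tau$. But $m-m\ko(W)\in\Gamma^+$, a contradiction.

\smallskip\noindent\emph{An atom over $G'$.}
Lemma \ref{realize}, applied to the sets $\Lo(V^N)\in\lc(G')$, gives a $\tau$-separated atom $U$ over $G'$ with $\ko(U)\ge\rho$ and $\Lo(U^k)-k\subset\Gamma$. Pass to a vertex of largest cross number; these properties persist. Now apply Lemma \ref{realize} in $G$ to the sets $\Lo(U^{mN})$, and then Proposition \ref{few}(i). This gives
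\[
\ko(U)\le\ks(G)+o(\tau)\le\rho+\tau/(4n)+o(\tau).
\]
In particular $\ko(U)\le(1-\frac1{2n})\delta$. If $\delta_3>\delta$, then $\delta_3-2\alpha_1=\sum_{q_i>2}2/q_i\ge2\tau/n$. Since $\ell(U^k)\le k\ko(U)$, it follows in all cases that $\Lo(U^2)\subset\{2,2+\delta\}$.

\smallskip\noindent\emph{Counting equal sums.}
Let $J_1,\dots,J_k$, with $k\ge3$, be distinct proper subsequences of $U$ with the same sum. Put $\phi(a,b)=\ell(UJ_a^{-1}J_b)-1$. As $U$ is a vertex, $\phi(a,b)+\phi(b,a)=\delta$ for $a\ne b$. The sum of $\phi$ along a cycle of length $j$ lies in $\Lo(U^j)-j$.

The two orientations of a triangle thus have sums in $\Gamma\cap[0,3\delta)$ that add up to $3\delta$. By \eqref{smallGamma} and $2\delta_3\ne3\delta$, these sums are $\delta$ and $2\delta$. Define a tournament on $\{2,\dots,k\}$ by $a\to b$ if the cycle $(1,a,b)$ has sum $2\delta$. It has a Hamiltonian path, say $2\to3\to\dots\to k$. The cycle $(1,2,\dots,k)$ then has sum $2(k-2)\delta-(k-3)\delta=(k-1)\delta$. This is at most $k\ko(U)$, so $k\le2n$.

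Lemma \ref{entropy}, applied to $U$ with one term removed, gives $\rho\le\ks(G')+O(1)$. The assertion follows.
\end{proof}

\begin{proposition}\label{exponent}
The exponent of $G'$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $m$ is unbounded, and put $\Sigma_h=m_1+\dots+m_h$. Only boundedly many $r_q(G)$ are nonzero. So there are integers $\tau$ as in the first sentence of Lemma \ref{upper}, of the order of $m$, both above $m$ and below $m/8$. The first choice gives
\begin{equation}\label{weak}
\ks(G)\le\ks(G')+O(m).
\end{equation}
We show that there is a constant $C_0$ such that, for every fixed $h$,
\begin{equation}\label{gain}
\Sigma_h\le C_0m\qquad\text{and}\qquad\ks(G)\ge\ks(G')+m/7.
\end{equation}
The second choice of $\tau$, with $h$ large, then contradicts Lemma \ref{upper}.

Suppose first that $\ks(G')\le m/4$. By \eqref{known}, $\ks(G)\ge\ro(G)/2\ge(m-1)/2$. By \eqref{known} and \eqref{weak}, $\Sigma_h-h\le\Do(G')=O(\ks(G))=O(m)$. So \eqref{gain} holds.

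Now let $\ks(G')>m/4$. In view of \eqref{weak}, it suffices to prove
\begin{equation}\label{gain2}
\ks(G)\ge\ks(G')+\Sigma_h/6-o(m).
\end{equation}
We may assume that $m_h$ is unbounded. Write $G'=\langle g_1\rangle\oplus\dots\oplus\langle g_h\rangle\oplus G''$ with $\ord g_l=m_l$, and take the frame of $G''$ above $\lfloor\sqrt m\rfloor$. It has $\rho=\ks(G')-o(m)$. Hence $\delta\ge m/5$, and $\ro(G)=O(\delta)$ by \eqref{weak}.

Let $p$ be a prime dividing $Q$, and put $z_l=\lfloor p/2\rfloor m_l/p\in[m_l/3,m_l/2]$. With $x'=x+\sum z_lg_l$, consider
\begin{gather*}
V_+=Vx^{-1}x'\prod_l g_l^{m_l-z_l},\qquad V_-=Vx^{-1}x'\prod_l(-g_l)^{z_l},\\
B_N=\bigl(V_+^{\lfloor p/2\rfloor}V_-^{\lceil p/2\rceil}\bigr)^{QN}.
\end{gather*}
The sequence $B_N$ contains $g_l$ and $-g_l$ equally often. Give $\pm g_l$ the weight $1/2$, and every other term its cross number. Then $B_N$ is a product of atoms of weight $1$. The atoms $(\pm g_l)^{m_l}$ have weight $m_l/2$, an atom containing $x'$ exactly $k\ge1$ times has weight at least $1+\alpha_k$, and all other atoms have weight $1$. So the nonzero elements of $\Lo(B_N)^+$ are unbounded, uniformly in $N$, and $\ell(B_N)\ge pQN(\rho+\Sigma_h/6)$.

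As in \eqref{framelength}, a factorization of $B_N$ has length $pQN+\sum\delta_{k_j}+y$, where $y$ is the number of its atoms over the elements $\pm g_l$. Thus $\min\Lo(B_N)=pQN$. Suppose that $\sum\delta_{k_j}=O(\delta)$. Then all but boundedly many copies of $x'$ lie in atoms with $k_j=1$. Each of these atoms contains $g_l^{m_l-z_l}$ or $(-g_l)^{z_l}$, and the two possibilities occur at most as often as in the defining factorization of $B_N$. Hence $y$ is a bounded integer combination of $1$, the $z_l$ and the $m_l$.

Thin the frame as in Remark \ref{use} with $T=m$. Lemma \ref{realize} in $G$ and Proposition \ref{few}(i) now give \eqref{gain2}.
\end{proof}

From now on $n$ denotes a fixed common multiple of the exponents of $G$ and $G'$. By \eqref{known} the two groups have the same rank, and their roles are symmetric.

\begin{proposition}\label{large}
If $r_q(G)$ or $r_q(G')$ is unbounded, then $r_q(G)=r_q(G')$.
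\end{proposition}

\begin{proof}
Let $\tau$ be unbounded. If the frame of $G'$ above $\tau$ exists, thin it as in Remark \ref{use} with $T=\tau$; its width remains at least $\tau$. Lemma \ref{realize} and Proposition \ref{few}(ii), together with symmetry, give
\[
|\ks_\tau(G)-\ks_\tau(G')|\le\tau/(4n)+o(\tau).
\]
Now $\ks_{\tau-1}(G)-\ks_\tau(G)=\tau\sum_{r_q(G)=\tau}c_q$, and the $c_q$ involved are multiples of $1/n$. So $\sum_{r_q=\tau}c_q$ is the same for both groups. Letting $\tau$ run through the unbounded values of the $r_q$, we see that the same holds for $\sum_{r_q\ge\tau}c_q$. This sum equals $\sum_p(1-p^{-j_p})$, where $j_p$ counts the powers $q$ of $p$ with $r_q\ge\tau$. Its denominator is $\prod p^{j_p}$, so it determines the set $\{q:r_q\ge\tau\}$.
\end{proof}

\section{An auxiliary result on colourings}\label{sec_col}

Let $m_1,\dots,m_u$ be divisors of $n$. Let $\Omega$ be a disjoint union of finite sets $\Omega_1,\dots,\Omega_u$ with $m_l\mid|\Omega_l|$, and put
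\[
\pc=\{Z\subset\Omega:\ m_l\text{ divides }|Z\cap\Omega_l|\text{ for all }l\}.
\]
Fix numbers $\xi_j\in[1,2]$, $j\in\Omega$, that are linearly independent over $\Q$, and write $\xi(Z)=\sum_{j\in Z}\xi_j$.

Let $H$ be a finite abelian group with $nH=0$, and let $S$ be a finite set whose points $y$ carry \emph{labels} $\bar y\in H$. For a \emph{colouring} $\chi:S\to\{0,\dots,c\}$, let $\bar\chi\in H^{c+1}$ list the sums of the labels in each colour. To \emph{erase} a point is to give it the colour $0$. Given a constant $C_1$, a point is \emph{rare} if at most $C_1$ points carry its label.

A \emph{model} consists of these data, a set of \emph{charts} $g\in H^{c+1}$, each of the form $\bar\chi$, and for each chart a real function $\Phi_g$ on all colourings, subject to the following conditions.
\begin{enumerate}
\item[(M1)] $\Phi_g$ is a sum of functions of at most $n^2$ points each, and does not depend on rare points.
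\item[(M2)] Erasing a point does not increase $\Phi_g$.
\item[(M3)] The numbers $\Phi_g(\chi)$ with $\bar\chi=g$ are exactly the numbers $\xi(Z)$, $Z\in\pc$.
\end{enumerate}

\begin{lemma}\label{colour}
There is a constant $C_1=C_1(n,c)\ge2n^3$ with the following property. Given $C_2$ and $m_1,\dots,m_u$, one can choose $\Omega$ such that in every model with $|H|\le C_2$, some $u$ elements of $H$ generate a subgroup of order at least $m_1\cdots m_u$.
\end{lemma}

We use two known results. A Boolean function on $\{0,1\}^N$ of real degree $D$ depends on at most $D2^{D}$ variables (Nisan and Szegedy \cite{NS}). Among more than $s!\,k^{s}$ distinct sets of size $s$, there are $k$ whose pairwise intersections all coincide (Erd\H os and Rado \cite{ER}); such a family is called a sunflower.

\begin{proof}
Call $\chi$ \emph{valid} for $g$ if $\bar\chi=g$.

\smallskip\noindent\emph{Step 1: bits.}
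We show that $\Phi_g=\sum_j\xi_j\phi_{g,j}$, where each $\phi_{g,j}$ takes values in $\{0,1\}$ and depends on a number of points bounded in terms of $n$ and $c$.

Fix a valid colouring $\chi_0$, and let $\chi$ be any colouring. We may assume that the two agree on rare points. For each other label, recolour at most $nc$ points of its most frequent colour, so that the number of points of each colour becomes the same as for $\chi_0$ modulo $n$. This \emph{correction} makes $\chi$ valid. If $C_1$ is large, there are $n^3+1$ corrections with disjoint supports and the same effect on these numbers.

By (M1), the mean of $\Phi_g$ over all ways of applying $s$ of them is a polynomial in $s$ of degree at most $n^2$. For $s=1,n+1,\dots,n^3+1$ all colourings involved are valid. Interpolating at $s=0$, we find that $\Phi_g=\sum\xi_j\phi_{g,j}$, with the values of $\phi_{g,j}$ in a finite set of rationals depending only on $n$.

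By linear independence, $\phi_{g,j}$ also satisfies (M1). Encode the colours by bit strings. The indicator of each level set of $\phi_{g,j}$ then has bounded degree, so $\phi_{g,j}$ depends on boundedly many points by \cite{NS}. If $C_1$ is large, a correction can avoid these points. Hence $\phi_{g,j}$ takes values in $\{0,1\}$. We say that the bit $j$ is \emph{on} if $\phi_{g,j}=1$.

\smallskip\noindent\emph{Step 2: a filtration.}
Below, $C$ denotes constants depending only on $n$, $c$ and $C_2$. Let $S_j$ be the set of points on which some $\phi_{g,j}$ depends; then $|S_j|\le C$. Put $t_l=|\Omega_l|$, and choose
\[
0=\mu_u,\ t_u,\ \mu_{u-1},\ t_{u-1},\ \dots,\ t_1,\ \mu_0
\]
in this order, each sufficiently large in terms of the preceding ones. Let $H_l$ be generated by the labels carried by more than $\mu_l$ points. Then $H_0\subset\dots\subset H_u$. It suffices to show that $m_l$ divides $e=\exp(H_l/H_{l-1})$ for each $l$.

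Fix $l$, and put $t=t_l$ and $T=\bigcup_{j\in\Omega_l}S_j$, so that $|T|\le Ct$. By \cite{ER} there is a subset $\Omega'\subset\Omega_l$ with $|\Omega'|\ge t^{1/C}$ such that $S_j=P\cup P_j$ for $j\in\Omega'$, where $P$ and the \emph{petals} $P_j$ are pairwise disjoint (the petals may be empty). Dropping at most $C_2\mu_l$ indices, we may assume that all labels in the petals lie in $H_l$.

Let $k$ be a large multiple of $m_l$, independent of $t$. For each $k$-subset $Z\subset\Omega'$, choose a chart and a valid colouring $\chi_Z$ of value $\xi(Z)$. As long as possible, erase $n$ points outside $\bigcup_{j\in Z}S_j$ that have the same label and the same nonzero colour. The colouring stays valid and the bits in $Z$ stay on, so by (M2) the value is unchanged. In the end, at most $C$ points outside the petals of $Z$ have a nonzero colour.

The \emph{seed} of $Z$ consists of its chart and of the restriction of $\chi_Z$ to $T$, with the petals of $Z$ erased. There are at most $t^C$ seeds. By (M2), any colouring obtained from $\chi_Z$ by erasing has at most $2k$ bits on.

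\smallskip\noindent\emph{Step 3: choice of $Z$.}
Fix a seed. Let $Y\subset\Omega'$ have at most $s=\max_j|S_j|$ elements. Consider the colourings of $T$ that agree with the seed outside the petals of $Y$ and have at most $2k$ bits of $\Omega_l$ on. We say that $Y$ \emph{predicts} $j\in\Omega'$ if, in one of these colourings, some bit $j'\in\Omega_l$ is on with $j'=j$ or $S_{j'}\cap P_j\ne\emptyset$. Each $Y$ predicts at most $Ck$ indices. Call $j\in Z$ \emph{predictable} if it is predicted by a subset of $Z\setminus\{j\}$.

Suppose that half of the members of $Z$ are predictable. A directed graph with out-degrees at most $s$ has an independent set of proportion $1/(2s+1)$. So there is a subset $Z'\subset Z$ with $|Z'|\ge k/(4s+2)$, each member of which is predicted by a subset of $Z\setminus Z'$. For all seeds together, the number of such $Z$ is thus $O_k(t^C|\Omega'|^{k-k/(4s+2)})$. This is less than $\binom{|\Omega'|}k$ if first $k$ and then $t$ is large. We may therefore fix a $Z$ in which at least $k/2$ members are not predictable for its own seed.

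\smallskip\noindent\emph{Step 4: erasing $e$ petals.}
Among these members, choose a set $Z_0$ of $e$ whose petals have, in each colour, the same sum of labels. Erase these petals in $\chi_Z$, and call the result $\chi$. The bits in $Z\setminus Z_0$ are still on.

Conversely, let $j'\in\Omega_l$ be on in $\chi$. It stays on if we also erase all petals of $Z$ that miss $S_{j'}$, and at most $s$ petals of $Z$ then remain. Since no member of $Z_0$ is predictable, $j'\notin Z_0$ and $S_{j'}$ misses the petals of $Z_0$. So $j'$ is on in $\chi_Z$. Thus exactly $k-e$ bits of $\Omega_l$ are on in $\chi$.

The entries of $\bar\chi-\bar\chi_Z$ lie in $eH_l\subset H_{l-1}$ and have sum zero. Each label defining $H_{l-1}$ is carried by more than $\mu_{l-1}-Ct\ge n(c+1)$ points outside $T$. By recolouring such points we can make $\chi$ valid without affecting the bits of $\Omega_l$. Now (M3) gives $m_l\mid k-e$, and so $m_l\mid e$.
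\end{proof}

\section{The largest invariant factors}\label{sec_top}

\begin{proposition}\label{top}
For each fixed $u$, the product of the $u$ largest invariant factors of $G$ is at least $m_1\cdots m_u$.
\end{proposition}

We may assume that $m_1,\dots,m_u$ are constant. Let $\Omega$, $\pc$ and $\xi_j$ be as in Section \ref{sec_col}. We shall construct a model with $H\subset G$ in which $c$ and $|H|$ are bounded independently of $\Omega$. Lemma \ref{colour} then proves the proposition. Accordingly, in this section ``bounded'' and $O(1)$ refer to constants independent of $\Omega$, while $O_\Omega(1)$, $O(\lambda)$ and $O(\delta)$ may depend on it.

\subsection{The test sets}
Write $G'=\langle h_1\rangle\oplus\dots\oplus\langle h_u\rangle\oplus G''$ with $\ord h_l=m_l$. Take the frame of $G''$ above a constant that exceeds all bounded $r_q(G'')$. By Proposition \ref{large}, $\rho=\ks(G)+O(1)$.

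A \emph{form} is a fixed integer linear form in the $b_q$. We may assume that each form is bounded or unbounded. Let $\Lambda$ be the lattice of integer vectors annihilated by all bounded forms. The vector $(b_q)$ is at bounded distance from $\Lambda$. The bounded coordinates vanish on $\Lambda$, and $\Lambda$ contains a vector that is positive in all other coordinates. So we can thin the frame so that $(b_q)\in\Lambda$. Then \emph{every form is zero or unbounded}. By Lemma \ref{generic}, applied within $\Lambda$, we can also ensure that Proposition \ref{few} applies with bounded $v$ in the situation of Remark \ref{use}. Let $\tau=b_{q_0}$, with $q_0\|Q$, be the width of this frame.

Let $\lambda$ tend to infinity so slowly that $\lambda=o(|\gamma|)$ for every nonzero form $\gamma$. Choose disjoint sets $I_j$, $j\in\Omega$, of $\lfloor\lambda\xi_j\rfloor$ indices $i$ with $q_i=q_0$. For $j\in\Omega_l$ put
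\[
y_j=h_l+\sum_{i\in I_j}e_i,\qquad a_j=|I_j|-\frac1{m_l}.
\]
Write $a(Z)=\sum_{j\in Z}a_j$ and $M=a(\Omega)$. For large multiples $N$ of $Q$, let
\[
L_N=\Lo\Bigl(V^N\prod_{j\in\Omega}\Bigl(y_j\prod_{i\in I_j}e_i^{-1}\Bigr)\Bigr).
\]

Give $y_j$ the weight $1/m_l-|I_j|(1-1/q_0)$, and every other term its cross number. The whole sequence has weight $N\rho-M$. The indices of the $y_j$ in an atom form a set $Z\in\pc$. The atom $x^Q$ and all atoms without $x$ have weight $1$, and the sequence is a product of such atoms. For $0<k<Q$, an atom with $k$ copies of $x$ and index set $Z$ exists exactly when $Z=\emptyset$ or $q_0\nmid k$, and its weight is $1+\alpha_k-a(Z)$.

So a factorization has length
\[
N\rho-M-\sum_j\alpha_{k_j}+a(Z)=N+\sum_j\delta_{k_j}-a(\Omega\setminus Z),
\]
where $Z\in\pc$ indexes the $y_j$ in atoms containing $x$. There is a factorization of length $N$. If all $k_j$ equal $1$, the length is at least $N$, hence equal to $N$. We conclude that $\min L_N=N$, $\max L_N=N\rho-M$, and $L_N^\pm\subset\Pi^\pm$, where
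\[
\Pi^-=\{0\}\cup\bigl((\Gamma\setminus\{0\})-a(\pc)\bigr),\qquad \Pi^+=\{0\}\cup\bigl(\Gamma^+-a(\pc)\bigr).
\]
These sets have the following properties.
\begin{enumerate}
\item[(a)] The nonzero elements of $\Pi^-$ are at least $\delta-M$, and those of $\Pi^+$ are at least $\tau-M$.
\item[(b)] An element of $\Pi^-$ of size $O(\delta)$ equals $\gamma-a(Z)$ for a form $\gamma$ and some $Z\in\pc$. So if two such elements differ by $O(\lambda)$, they differ by at most $M$.
\item[(c)] The elements of $\Pi^+$ within $O(\lambda)$ of $\tau$ are the numbers $\tau-a(Z)$, $Z\in\pc$. They all lie in $L_N^+$.
\end{enumerate}
For the last statement use two atoms containing $x$ with multiplicities $k=Q/p$ and $Q-k$, where $p\mid q_0$. Then $\alpha_k+\alpha_{-k}=\tau$.

\subsection{Coordinates for a realization}
Apply Lemma \ref{realize} to the sets $L_N$ in $G$. We write $B=B_0U^N$, where $N$ is a multiple of $n$ that we enlarge whenever we need more copies of $U$. Then $\Lo(B)^\pm\subset\Pi^\pm$, the numbers in (c) lie in $\Lo(B)^+$, and
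\begin{equation}\label{deficit}
\ell(B)\ge\rho\min\Lo(B)-M.
\end{equation}

If $\gamma-a(Z)\in\Lo(U^{n^2})-n^2$, then twice this number also lies in $\Pi^-$. By (b) and the independence of the $\xi_j$, this forces $Z=\emptyset$. So $\Lo(U^{n^2})-n^2\subset\Gamma$, and Proposition \ref{few}(iii) applies with bounds independent of $\Omega$.

From now on we work in $G$, and $e_i$, $q_i$, $E_i$ ($i\in I$) denote the objects given by that proposition. Put $K=\bigoplus\langle e_i\rangle$ and $E=\bigcup E_i$. By Proposition \ref{large}, up to $O(1)$ we have
\[
|I|=\delta,\qquad |\{i:q_i=2\}|=b_2,\qquad \theta^{\ast}:=\sum_i(1-1/q_i)=\rho .
\]

For $v=\sum v_ie_i\in K$, let $\|v\|$ be the number of its nonzero coordinates, and put $\theta_i(v)=\{-v_i/q_i\}$ and $\theta(v)=\sum_i\theta_i(v)$. The coefficients of the terms of $U_i$ are powers of a prime with sum $q_i-1$, so their subsums cover $[0,q_i-1]$. Hence there is a subsequence $F_v$ of $\prod U_i$ with sum $v$, and $|F_v|\le n\|v\|$.

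A \emph{block} is a sequence $J$ over $G\setminus E$ whose sum $v$ lies in $K$. We write $\|J\|$, $\theta(J)$, $F_{\pm J}$ for $\|v\|$, $\theta(v)$, $F_{\pm v}$, and we put $\widehat J=JF_{-J}$.

For a zero-sum sequence $X$, let $X^\circ$ be the block of its terms outside $E$. Let $\ko_i(X)$ be the cross number of its part over $E_i$; its fractional part is $\theta_i(X^\circ)$. The largest number of disjoint atoms over $E$ in $X$ is $\pi(X)=\sum_i\lfloor\ko_i(X)\rfloor$. Therefore
\begin{equation}\label{pi}
\pi(X)\le\ell(X)\le\pi(X)+|X^\circ|.
\end{equation}

\begin{lemma}\label{cores}
There is a shortest factorization of $B$ in which $|A^\circ|$ is bounded for all atoms $A$.
\end{lemma}

\begin{proof}
Let $A$ occur in a shortest factorization along with many copies of $U$, and let $J\ne A^\circ$ be a block dividing $A^\circ$. The value of the decomposition
\[
AU=(AJ^{-1}F_J)\,(UF_J^{-1}J)
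\]
is $2$ or at least $\delta-M$. In the first case both parts are atoms and we obtain another shortest factorization; we then call $J$ \emph{exchangeable} in $A$. By \eqref{lip}, this is the case if $|J|+n\|J\|\le\delta/2$.

Put $b=n[G:K]$ and suppose that $|A^\circ|>b$. It suffices to find a nonempty exchangeable block of length at most $b$, since we can then repeat the step with a new copy of $U$.

Let $\epsilon=1/(10n^2)$. If $|A^\circ|\le\epsilon\delta$, or if $A^\circ$ contains no nonempty block $J$ with $|J|+\|J\|\le\epsilon\delta$, put $A'=A$ and $J^{\ast}=A^\circ$. Otherwise let $J^{\ast}$ be such a block. It is exchangeable, so we may assume that $|J^{\ast}|>b$, and we put $A'=UF_{J^{\ast}}^{-1}J^{\ast}$.

In each case $A'$ occurs in a shortest factorization. Moreover, $\ell(X)\le\pi(X)+2\epsilon\delta$ for all zero-sum $X$ with $X^\circ\mid A'^\circ$ and $|X|=O(\delta)$. Indeed, either $|X^\circ|\le2\epsilon\delta$, or each atom dividing $X$ that is not over $E$ has more than $\epsilon\delta$ terms.

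The sequence $J^{\ast}$ contains disjoint nonempty blocks $J_1,\dots,J_n$, each of length at most $[G:K]$. Every coordinate vanishes on one of the at most $n^2$ products of consecutive $J_j$. So one such product $J$ has $\|J\|\le(1-n^{-2})|I|$.

Since $\pi(A'J^{-1}F_J)\le\|J\|$, the exchange of $J$ in $A'$ has value at most $\|J\|+2\epsilon\delta+O(1)<\delta-M$. So $A'J^{-1}F_J$ is an atom. The decomposition
\[
A'U^2=(A'J^{-1}F_J)\,\widehat J\,(U^2F_J^{-1}F_{-J}^{-1})
\]
then has value $\delta-\|J\|+O(1)$. This is unbounded, hence at least $\delta-M$. Thus $\|J\|\le M+O(1)$, and $J$ is exchangeable in $A$.
\end{proof}

\subsection{Types}
Fix such a factorization; enlarging $N$ only adds copies of $U$ to it. Call one of its atoms $A$ \emph{full} if $\sum_i\ko_i(A)\ge\theta^{\ast}-3M$. Then $\ko_i(A)=1-1/q_i$ for all but $O(\lambda)$ indices $i$. The atom $U$ is full.

\begin{lemma}\label{types}
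The elements outside $E$ that occur in full atoms can be partitioned into boundedly many \emph{types}, such that any $y,y'$ of the same type satisfy $y-y'\in K$ and $\|y-y'\|=O(\lambda)$.
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to $O(\lambda)$, of numbers or of sets. Let $I'=\{i:q_i=2\}$, $I''=I\setminus I'$ and $b=|I''|$.

Let $y,y'\notin E$ be terms of two different full factors $A,A'$, with $v=y'-y\in K$. Put $\nu=\|v\|$, and let $\nu_\pm$ count the $i$ with $v_i\equiv\pm1\pmod{q_i}$. Consider the zero-sum sequences
\[
X=Ay^{-1}y'F_{-v},\qquad Y=Ay^{-1}y'UF_v^{-1},
\]
and define $X'$, $Y'$ by exchanging the roles of $A$ and $A'$. We have $\pi(X)\approx\nu$ and $\pi(Y)\approx\delta-\nu_-$. So the decompositions
\[
X\cdot X'\cdot(U^2F_v^{-1}F_{-v}^{-1}),\qquad Y\cdot X',\qquad X\cdot Y',\qquad Y\cdot Y'\cdot(F_vF_{-v})
\]
of $AA'U^2$ or $AA'U$ have approximately the values
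\[
\delta+\nu,\qquad\delta+\nu-\nu_-,\qquad\delta+\nu-\nu_+,\qquad2\delta+\nu-\nu_+-\nu_- .
\]
By \eqref{smallGamma}, any of these that is at most $2\delta+O(\lambda)$ is approximately $0$, $\delta$, $\delta+b$ or $2\delta$.

We claim that the support of $v$ is approximately $\emptyset$, $I'$, $I''$ or $I$. By the first value we may assume that $\nu\approx b$ and $0\not\approx b\not\approx\delta$. By the next two, each of $\nu_\pm$ is approximately $0$ or $b$. Now $v_i\equiv1$ and $v_i\equiv-1$ hold together exactly when $i\in I'$ and $v_i\not\equiv0$. So if one of $\nu_\pm$ is approximately $0$, the support is approximately $I''$. Otherwise it is approximately contained in $I'$. The last value then gives $2\delta-b\approx\delta+b$, that is, $\nu\approx|I'|$. This proves the claim.

Take $n^2+1$ terms from different full factors, all in one coset of $K$. In each of $I'$, $I''$ that is not approximately empty, choose an index outside the $O(\lambda)$ exceptions for all pairs of these terms. Two of the terms agree at the chosen indices, and so their difference has $\|v\|\le C\lambda$, with a uniform $C$.

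Each atom has boundedly many terms outside $E$. Hence a maximal family of our elements, no two of which differ by a $v\in K$ with $\|v\|\le C\lambda$, is bounded. Assign every element to a member of this family that is close to it in this sense.
\end{proof}

A \emph{tuple} is a product of $n$ terms of one type. It is a block $J$ with $\|J\|=O(\lambda)$. A sequence is \emph{balanced} if its part outside $E$ is a product of tuples.

\begin{lemma}\label{balanced}
If $X_1,\dots,X_s$ are balanced zero-sum sequences and $B=X_1\cdots X_sY$, then this decomposition has value $\ell(B)$. In particular, $\ell(X_1\cdots X_s)=\sum\ell(X_j)$.
\end{lemma}

\begin{proof}
Add a further part $U^{N'}$, with $N'$ a large multiple of $n$. This increases both the value and $\ell(B)$ by $N'\ko(U)$.

Move the tuples $J$ of each $X_j$ to $Y$ one at a time. With each tuple, move $F_J$ to $X_j$ and $F_{-J}$ to $Y$, both taken from the new part. What then remains outside $Y$ is a product of atoms over $E$ and of sequences $g^n$, which we also move to $Y$ one at a time.

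The final value is the maximal length. By \eqref{lip}, each step changes the value by $O(\lambda)$, which is less than $\tau-M$. By (a), the value is maximal throughout.
\end{proof}

\begin{lemma}\label{allfull}
All atoms of the fixed factorization are full.
\end{lemma}

\begin{proof}
All but boundedly many full atoms can be arranged in groups of $n$ whose products $X$ are balanced. By \eqref{pi}, $\ell(X)\le n\rho+O(1)$. Now $\ell(X)-n\in\Pi^-$, and $n\rho-n$ is a form. So (b) gives $\ell(X)\le n\rho$.

Apply Lemma \ref{balanced}, and apply \eqref{pi} to the product of the remaining atoms. If $s$ atoms are not full, we obtain
\[
\ell(B)\le\rho\min\Lo(B)+O(1)-s\,(3M-O(1)).
\]
By \eqref{deficit}, $s=0$.
\end{proof}

Thus every term of $B^\circ$ has a type.

\subsection{Construction of the model}

\begin{lemma}\label{special}
There is a bounded $c$ such that, for each $Z\in\pc$, there is a decomposition $B=X_0X_1\cdots X_c$ of value $\ell(B)-\tau+a(Z)$ in which $X_0$ is balanced and $|X_k^\circ|=O_\Omega(1)$ for $k\ge1$.
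\end{lemma}

\begin{proof}
Take a factorization of this length. All but boundedly many of its atoms can be arranged in groups of $n$ whose products $X$ are balanced. By Lemma \ref{balanced}, $\ell(X)-n\in\Lo(B)^+$ for each group. These numbers have sum at most $\tau$, so by (a) at most one of them is nonzero. Let $X_0$ be the product of the groups with $\ell(X)=n$, and let $X_1,X_2,\dots$ be the remaining atoms, followed by empty parts if necessary. By Lemma \ref{balanced} this decomposition has the required value. This remains true when we enlarge $N$ and put the new copies of $U$ into $X_0$.

The numbers in (c) are separated by a fixed multiple of $\lambda$. So there is an $\eta=\eta(\Omega)>0$ such that a tuple $J$ with $\|J\|\le\eta\lambda$ can be moved from $X_k$ to $X_0$, in exchange for $F_J$, without changing the value. We do this as long as possible.

It remains to bound the number of disjoint tuples $J_1,\dots,J_s$ in $B$ with $\|J_j\|>\eta\lambda$. For fixed $s$, the sequence $X=U\widehat J_1\cdots\widehat J_s$ has a length at most $ns+1$, while
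\[
O(\lambda)=\ell(X)\ge\pi(X)\ge\sum_j\theta(J_j)\ge s\eta\lambda/n.
\]
It divides a product of $O(s)$ atoms of a shortest factorization of $B$. So (b) gives $s\eta\lambda/n\le M+ns+1$, and $s=O_\Omega(1)$.
\end{proof}

Choose a subsequence $S$ of $B^\circ$ of length $O_\Omega(1)$ that contains $X_1^\circ\cdots X_c^\circ$ for each $Z$, and such that $B^\circ S^{-1}$ is balanced. We regard the terms of $S$ as distinct points. Each $Z$ gives a partition of $S$ into the blocks $J_k=X_k^\circ$, $k\ge1$, and a balanced block $J_0$.

For an arbitrary partition $S=J_0\cdots J_c$ into blocks, consider the decomposition $B=\widehat J_0\cdots\widehat J_cY$. The block $Y^\circ=B^\circ S^{-1}$ is fixed, and $\ell(Y)=\ell(\widehat{Y^\circ})+\pi(Y)$ by Lemma \ref{balanced}. Hence this decomposition has value
\begin{equation}\label{value}
\ell(B)-\tau+\mu-\sum_{k=0}^c\theta(J_k)+O_\Omega(1),
\end{equation}
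with $\mu$ independent of the partition. The decompositions of Lemma \ref{special} obey the same formula: split off $\widehat J_0$ from $X_0$ by Lemma \ref{balanced}, and apply \eqref{pi} to the other parts.

For disjoint tuples $T_1,\dots,T_s$ in $S$, Lemma \ref{balanced} gives $\pi(\prod\widehat T_j)\le\sum\ell(\widehat T_j)\le ns$. There are $O_\Omega(1)$ such families. So all but $O_\Omega(1)$ indices $i$ are \emph{regular}, in the sense that
\begin{equation}\label{nocarry}
\sum_j\theta_i(T_j)<1\quad\text{for every family of disjoint tuples $T_j$ in $S$.}
\end{equation}

Let $i$ be regular. A maximal family of disjoint tuples with $\theta_i\ne0$ covers fewer than $n^2$ points. Outside these points, all tuples have $\theta_i=0$. Call a type \emph{large} if it has more than $C_1$ points in $S$, with $C_1$ from Lemma \ref{colour}. Within a large type, any two of the uncovered points then differ by an element of $K$ whose $i$-th coordinate is zero.

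We can therefore give all points $y$ of a large type a common label $\bar y\in y+K$ such that $v(y)=y-\bar y$ has the following properties: $\|v(y)\|=O(\lambda)$, and each regular coordinate of $v(y)$ is nonzero for at most $n^2$ points $y\in S$. For the points of the other types we put $\bar y=y$ and $v(y)=0$. The labels generate a subgroup $H\subset G$ of bounded order.

As charts we take the vectors $g=\bar\chi$ of the partitions given by the sets $Z\in\pc$. Their entries lie in $K$. For every colouring $\chi$ of $S$ we put
\[
\Phi_g(\chi)=\frac1\lambda\Bigl(\mu-\sum_{k=0}^c\theta\Bigl(g_k+\sum_{\chi(y)=k}v(y)\Bigr)\Bigr).
\]
These numbers are $O_\Omega(1)$, as is seen by comparison with a partition defining $g$. Pass to a subsequence on which $S$, $H$, the labels and the charts are constant up to isomorphism and all $\Phi_g(\chi)$ converge. We check that the limits form a model. The indices that are not regular do not contribute to them.

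Condition (M1) holds because each regular index contributes a function of at most $n^2$ points, and because $v(y)=0$ for rare points.

If $\bar\chi=g$, the colour classes are blocks. So \eqref{value} and (c) show that $\lambda\Phi_g(\chi)=a(Z)+O_\Omega(1)$ for some $Z\in\pc$. Every $Z$ occurs, by Lemma \ref{special}. This gives (M3).

For (M2), let $i$ be regular. In the partition defining $g$, the block $J_0$ is balanced. So $g_0$ is the sum of its points of non-large type, and these form tuples. Each point $y$ with $v(y)_i\ne0$ can be completed to a tuple by points of its type with $v_i=0$, and these tuples can be chosen disjoint because $C_1\ge2n^3$. By \eqref{nocarry},
\[
\theta_i(g_0)+\sum_{y\in S}\theta_i(v(y))<1 .
\]
Erasing a point $y$ of nonzero colour therefore increases the $i$-th term for colour $0$ by exactly $\theta_i(v(y))$. By subadditivity, it decreases the $i$-th term for the former colour of $y$ by at most this amount. This gives (M2), and completes the proof of Proposition \ref{top}.\qed

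\section{Proof of the main result and number theoretic applications}\label{sec_nt}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some exponent. Then there is a sequence of pairs $G\not\cong G'$ as in Section \ref{sec_exp}. By Proposition \ref{exponent} both exponents are bounded. By Proposition \ref{large}, $r_q(G)=r_q(G')$ unless both numbers are bounded.

Let $u$ exceed all bounded values of $r_q(G)$ and $r_q(G')$. Apply Proposition \ref{top} to $1,\dots,u$, and again with the groups exchanged. It shows that $G$ and $G'$ have the same $u$ largest invariant factors. These determine the remaining numbers $r_q$. Hence $G\cong G'$ along a subsequence, a contradiction.
\end{proof}

\begin{corollary}
Let $H$ and $H'$ be Krull monoids with a prime divisor in every class. Suppose that the class group of $H$ is finite of exponent $n\ge2$ and has at least $n^{r_0(n)}$ elements. Then $\lc(H)=\lc(H')$ if and only if the two class groups are isomorphic.
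\end{corollary}

\begin{proof}
The class group of $H$ has rank at least $r_0(n)$. By \cite[Theorem 3.4.10]{GHK}, each monoid has the system of sets of lengths of its class group. Now apply Theorem \ref{main}.
\end{proof}

In particular, consider a number field whose class number is sufficiently large in terms of the exponent of its class group. Then the class group is determined by the sets of lengths of the algebraic integers of the field.

\end{document}
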